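\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\II}{\mathrm{II}}
\newcommand{\fb}{\mathfrak{b}}

\title{A positive action theorem for gravitational wavefunctions\\
(and the trace inequality in Einstein gravity)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the AdS/CFT correspondence, semiclassical wavefunctions are computed by Euclidean solutions with an asymptotic boundary and a second boundary $\Sigma$ in the bulk. Colafranceschi, Marolf, and Wang conjectured that the action of such solutions is bounded below, as part of their argument that gravity respects the inequality $\Tr(BC)\le\Tr(B)\Tr(C)$. We prove this conjecture for vacuum Einstein gravity with minimal $\Sigma$, in every bulk dimension $D\ge3$. The bound depends only on the boundary metric, which is arbitrary apart from a cylindrical rim, and it holds for all bulk topologies at once. An example shows that the conjecture fails if $\Sigma$ is unrestricted. For $3\le D\le7$ we also prove the trace inequality when each trace is evaluated at the peak of the corresponding semiclassical wavefunction. The main tool is an inequality that bounds the action near the edge of the asymptotic boundary by the conserved holographic energy.
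\end{abstract}

\section{Introduction}

A Euclidean path integral over a manifold $M$ with boundary prepares a state of a conformal field theory. The AdS/CFT correspondence describes this state by a bulk wavefunction. At leading semiclassical order the wavefunction is $e^{-I}$, where $I$ is the action of a solution bounded by $M$ at infinity and by a slice $\Sigma$ in the bulk. Since the state has finite norm, one expects $I$ to stay bounded below as the data on $\Sigma$ vary. This is far from evident. The off-shell action is unbounded below \cite{GHP}, even after imposing the gravitational constraints \cite{HMS}, and the Schoen--Yau positive action theorem \cite{SY} applies only to asymptotically Euclidean spaces.

The expectation was made into a conjecture by Colafranceschi, Marolf, and Wang \cite{CMW}. They sought a bulk explanation of the inequality
\begin{equation}\label{eq:trace}
\Tr(bc^\dagger cb^\dagger)\le\Tr(b^\dagger b)\Tr(c^\dagger c),
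\end{equation}
and derived it by cutting and pasting saddles along minimal surfaces. Their derivation assumes that the action has a minimum on the resulting spacetimes, and so requires a lower bound. They gave a proof of such a bound for Jackiw--Teitelboim gravity and left Einstein gravity open.

Later work derived \eqref{eq:trace} from axioms for an exact path integral \cite{CDMW}, which leaves open how the classical Einstein action behaves. On the geometric side, the on-shell action is essentially the renormalized volume. Gursky, McKeown, and Tyrrell obtained a Gauss--Bonnet formula for this volume in four-dimensional regions bounded by minimal surfaces \cite{GMT}. Lower bounds under a scalar curvature condition are known near stable Einstein metrics \cite{DKM}, and for three-manifolds with spherical infinity \cite{McC}. We are not aware of an earlier proof of the conjecture of \cite{CMW} for Einstein gravity in any dimension.

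Our goal is to give such a proof in all dimensions when $\Sigma$ is minimal, which is the case that arises in cutting and pasting. We then use the result to establish \eqref{eq:trace} for the peak values of semiclassical wavefunctions in bulk dimensions three through seven. Neither result needs an assumption about the path integral.

The main difficulty lies at the corner where $\Sigma$ meets infinity. The condition that $\Sigma$ be minimal leaves the geometry there underdetermined, so there can be structure on arbitrarily small scales. It was suggested in \cite{CMW} that one might foliate the spacetime and invoke a lower bound on the Hamiltonian. Both a smooth foliation and a positive energy theorem for general boundary metrics would then be needed. We avoid the first by using a minimal graph over the spacetime. We avoid the second by using energy conservation, which lets us evaluate the energy far from the corner, where the geometry can be controlled.

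Section \ref{sec:setup} states the boundary conditions and the positive action theorem, and shows by example that some condition on $\Sigma$ is necessary. Section \ref{sec:slab} proves an inequality for the volume of a slab. It is applied to the corner in section \ref{sec:main}, where we prove the theorem. The trace inequality follows in section \ref{sec:trace}, and section \ref{sec:disc} discusses what remains open. The estimates needed away from the corner are derived in appendix \ref{app}.

\section{Boundary conditions and a simple example}\label{sec:setup}

\subsection{Fillings and their action}

Let $(M,\gamma)$ be a compact Riemannian manifold of dimension $n\ge2$. Its boundary ${\cal B}$ may be empty or disconnected. As for the source manifolds of \cite{CMW}, we require a \emph{rim}: near ${\cal B}$ we have $\gamma=d\tau^2+\gamma_{\cal B}$ for $0\le\tau\le3\tau_1$, with some $\tau_1>0$. We set the AdS scale to one and define
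\begin{equation}
s=n-\tfrac12 .
\end{equation}

A \emph{filling} of $M$ is a complete Riemannian $(n+1)$-manifold $(X,g)$ with smooth (possibly empty) boundary $\Sigma$ and with $\Ric=-ng$. Outside a compact set it must take the Fefferman--Graham form
\begin{equation}\label{eq:FG}
g=\frac{dz^2+\gamma_z}{z^2},\qquad
\gamma_z=\gamma+z^2\gamma_2+\dots+z^n\log z\,\tilde\gamma+z^n\gamma_n+o(z^n),
\end{equation}
where the expansion may be differentiated. Near ${\cal B}$ we prolong the rim to slightly negative $\tau$ and take $X$ to be the region $\tau\ge\sigma$. Here $\sigma=O(z^{s+1})$, as are its derivatives with respect to $z\partial_z$ and $z\partial_y$, with $y$ denoting boundary coordinates. This allows the behavior $\sigma=O(z^{n+1})$ found for minimal surfaces in appendix B of \cite{CMW}. We place no condition on the topology of $X$, on the induced metric of $\Sigma$, or on the size of the region where \eqref{eq:FG} holds.

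We write $\II$ for the second fundamental form with respect to the outward normal and $K$ for its trace, so that a Euclidean ball has $K>0$. A filling is \emph{minimal} if $K=0$ on $\Sigma$, and \emph{mean-convex} if $K\ge0$.

The coefficients preceding $\gamma_n$ in \eqref{eq:FG} are local expressions in $\gamma$. So are the trace and divergence of $\gamma_n$, and $\tilde\gamma$ is traceless \cite{FG,dHSS}. Define $\hat\gamma_z$ by keeping the terms of order less than $n$ together with the trace part of $z^n\gamma_n$. The reference metric $h=z^{-2}(dz^2+\hat\gamma_z)$ then depends only on $\gamma$. It satisfies
\begin{equation}\label{eq:model}
\Ric_h+nh=O(z^n),\qquad (\Ric_h+nh)(z\partial_z,z\partial_z)=O(z^{n+1}).
\end{equation}
Here and below, bulk tensors are measured in the $h$ norm. For each filling we have $g-h=O(z^s)$, with a constant that depends on the filling.

Let $X_\delta$ be $X$ with the region $z<\delta$ removed. The renormalized volume ${\cal V}(X)$ is the finite part of $\Vol X_\delta$ as $\delta\to0$. The Einstein--Hilbert action, with Gibbons--Hawking terms and the standard counterterms, is given by
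\begin{equation}\label{eq:action}
8\pi G\,I(X)=n{\cal V}(X)-\int_\Sigma K+I_0(M).
\end{equation}
The last term is the integral of a local expression in $\gamma$, since the terms at $z=\delta$ involve $\gamma_n$ only through its trace. Corner terms vanish in the limit: $\Sigma$ meets $z=\delta$ at an angle $\pi/2+O(\delta^s)$ along a surface of area $O(\delta^{1-n})$.

We can now state our first result.

\begin{theorem}\label{thm:pos}
For every $(M,\gamma)$ as above there is a constant $C$ such that ${\cal V}(X)\ge-C$ for all mean-convex fillings $X$. In particular, the action is bounded below on the minimal fillings of $M$.
\end{theorem}

\subsection{Why $\Sigma$ must be restricted}

Conjecture 2 of \cite{CMW} asks only that $\Sigma$ can be deformed to a minimal surface. That version was obtained from the minimal one by arguing that the on-shell action is invariant under such deformations. However, moving $\Sigma$ outward by a compactly supported distance $N$ changes the action by
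\begin{equation}
8\pi G\,\delta I=\int_\Sigma N\left(|\II|^2-K^2\right),
\end{equation}
which is generally nonzero.

The unrestricted conjecture is in fact false. Take $M=S^{n-1}\times[0,\beta]$, and let $X$ be the region $0\le\tau\le\beta$ of global Euclidean AdS. The hyperbolic half-space $\tau<0$ contains a ball of any radius $R$ at any small distance $\epsilon$ from $X$. Attach this ball to $X$ by a smooth neck of size $\epsilon$, which contributes $O(\epsilon^{n-1})$ to the action. The new boundary is carried to the original minimal one by a compactly supported isotopy. With $\omega_n=\Vol S^n$, the change in $8\pi G\,I$ tends as $\epsilon\to0$ to
\begin{equation}
n\omega_n\left(\int_0^R\sinh^n r\,dr-\cosh R\,\sinh^{n-1}R\right)
=-n(n-1)\omega_n\int_0^R\cosh^2r\,\sinh^{n-2}r\,dr .
\end{equation}
This diverges to $-\infty$ as $R\to\infty$.

\section{The volume of a slab}\label{sec:slab}

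We now bound the volume of a region by an integral over its cutoff surface. The starting point is a standard consequence of the Ricci identity. For any vector field $V$,
\begin{equation}\label{eq:div}
\dv Z=(\dv V)^2-\nabla_aV^b\nabla_bV^a-\Ric(V,V),\qquad Z:=V\dv V-\nabla_VV .
\end{equation}
On a hypersurface with unit normal $\eta$, write $V=V^T+a\eta$. Splitting the derivatives into normal and tangential parts gives
\begin{equation}\label{eq:flux}
Z\cdot\eta=Ka^2+\II(V^T,V^T)+a\dv V^T-V^T\cdot\nabla a ,
\end{equation}
where the derivatives on the right are intrinsic to the hypersurface.

When the metric is static and $V$ is the unit time direction, we have $\dv Z=n$. Integrating then gives the Komar formula. The following lemma shows that an inequality survives without any symmetry.

\begin{lemma}\label{lem:slab}
Let $\Omega$ be a compact manifold with corners and with $\Ric\ge-ng$. Suppose that $\partial\Omega=S_0\cup T\cup S_1$, where $S_0$ and $S_1$ are disjoint, have $K\ge0$, and meet $T$ along $\partial T$ at interior angle $\vartheta\in(0,\pi)$. Let $F:T\to[0,1]$ be smooth, with no critical points and with $F=i$ on $T\cap S_i$. Put $e=\nabla F/|\nabla F|$, and suppose that $K>0$ and $K-\II(e,e)\ge\frac12$ on $T$. Then
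\begin{equation}\label{eq:slab}
n\Vol\Omega\ge\int_T\left[\II(e,e)-2(\dv e)^2\right]+\int_{\partial T}\left(\frac\pi2-\vartheta\right).
\end{equation}
\end{lemma}

The proof is modeled on the use of Jang's equation in \cite{SY2} and on the treatment of its boundary term in \cite{WangYau}. Consider first a compact domain $\Omega'$ with smooth boundary and $K\ge0$. On such a domain the minimal surface equation
\begin{equation}
\dv V=0,\qquad V=\frac{\nabla u}{\sqrt{1+|\nabla u|^2}},
\end{equation}
has a smooth solution for any smooth Dirichlet data $u=f$. This is the Jenkins--Serrin theorem, which holds in any dimension and on any Riemannian manifold; see Theorem 1 of \cite{ARS}.

The matrix $\nabla_aV^b$ is the product of a positive definite symmetric matrix with the Hessian of $u$. Its eigenvalues are thus real, and the trace of its square is non-negative. Since $|V|<1$, equation \eqref{eq:div} gives $\dv Z\le n$.

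On the boundary we have $|a|<1$ and
\begin{equation}
V^T=\sqrt{1-a^2}\,E,\qquad E:=\frac{\nabla f}{\sqrt{1+|\nabla f|^2}} .
\end{equation}
The last two terms of \eqref{eq:flux} equal $a\sqrt{1-a^2}\dv E-E\cdot\nabla\arcsin a$. Integrating by parts on $\partial\Omega'$, we obtain
\begin{equation}\label{eq:smooth}
n\Vol\Omega'\ge\int_{\partial\Omega'}\left[Ka^2+(1-a^2)\II(E,E)+{\cal G}(a)\dv E\right],
\end{equation}
where ${\cal G}(a)=\arcsin a+a\sqrt{1-a^2}$ satisfies $|{\cal G}(a)|\le\min(2|a|,\pi/2)$. No derivative of $a$ remains. We can therefore bound the integrand pointwise, without knowing anything further about $u$.

To apply this to $\Omega$ we must round off its edges. We first make $S_i$ strictly mean-convex near them. Let $r$ be the distance to the edge in $S_i$, and push $S_i$ inward by $\epsilon\chi$, where $\chi=e^{-1/(r_0-r)}$ for $r<r_0$ and $\chi=0$ otherwise. For small $r_0$ and $\epsilon$, the change in $K$ is dominated by $\epsilon\chi''>0$ on $r<r_0$. Both sides of \eqref{eq:slab} are continuous under such smooth perturbations, so we may assume that $K>0$ along the edges.

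Next choose coordinates $\sigma_1,\sigma_2\ge0$ transverse to each edge, with $S_i=\{\sigma_1=0\}$ and $T=\{\sigma_2=0\}$. We arrange that $\sigma_1=|F-i|$ on $T$ and $\sigma_2=r$ on $S_i$. Replace the corner of the $(\sigma_1,\sigma_2)$ quadrant by a circular arc of size $\epsilon$, smoothed at its ends. Extend $F$ monotonically along this arc and onto a strip of width $\epsilon$ in $S_i$, with $|\nabla F|=1$ on the strip.

The level sets of the extended $F$ are parallel copies of the edge, and so have bounded extrinsic curvature. On the arcs we therefore have
\begin{equation}\label{eq:arc}
\II=\kappa\,e\otimes e+O(1),\qquad \dv e=O(1),
\end{equation}
where $\kappa\ge0$ is the curvature of the arc. The rounded domain $\Omega'$ has $K\ge0$. Indeed, $\kappa$ is large except at the ends of the arc, and there the remaining terms are close to the positive mean curvature of a face.

Now take $f$ to be a function of $F$. Its derivative is a constant $L$ on $T$ and on the arcs, and decreases monotonically to zero across each strip. On the rest of each $S_i$, $f$ is constant. As $L\to\infty$ we have $E\to e$ in $C^1$ on $T$ and on the arcs. Taking $L\to\infty$ and then $\epsilon\to0$, the contributions to \eqref{eq:smooth} are as follows.
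\begin{enumerate}
\item Where $f$ is constant, the integrand is $Ka^2\ge0$.
\item On the strips $E=me$, with $m$ a monotone function of $F$ taking values in $[0,1)$. The integral of $|\dv E|$ is at most $\Vol\partial T+O(\epsilon)$, so the strips contribute at least $-\frac\pi2\Vol\partial T$.
\item On the arcs the integrand is $\kappa+O(1)$ by \eqref{eq:arc}. They contribute $\int_{\partial T}(\pi-\vartheta)$.
\item On $T$ the integrand is at least $\II(e,e)+\frac12a^2-2|a||\dv e|\ge\II(e,e)-2(\dv e)^2$.
\end{enumerate}
Adding these proves Lemma \ref{lem:slab}.

\section{The positive action theorem}\label{sec:main}

We now prove Theorem \ref{thm:pos}. We call a constant \emph{uniform} if it depends only on $(M,\gamma)$. Terms that vanish as $\delta\to0$ for each fixed filling are written $o(1)$, and need not be uniform. Components of $X$ that do not reach infinity have positive volume and may be discarded.

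\subsection{Control away from the corner}

Let $\Psi(z,y)$ be the geodesic that enters $X$ normally from $y\in M$, with arc length parameter $\log z$. For small $z$ this is the Fefferman--Graham chart. The pullback $\Psi^*g$ keeps the form $z^{-2}(dz^2+\gamma_z)$ for as long as the geodesics exist.

Fix a smooth function $\rho$ on $M$ that is positive in the interior and equals $\tau$ near ${\cal B}$, and define
\begin{equation}
D_\lambda=\{(z,y):0<z\le\lambda\rho(y)\}.
\end{equation}
The following lemma is proven in appendix \ref{app}. Its $C^k$ norms are taken with respect to $h$ on balls of unit size.

\begin{lemma}\label{lem:collar}
There are uniform constants $\lambda_1,C>0$ with the following properties. For every mean-convex filling, $\Psi$ embeds $D_{\lambda_1}$ in $X\setminus\Sigma$, and there
\begin{equation}\label{eq:collar1}
|\gamma_z-\hat\gamma_z|_\gamma+|z\partial_z(\gamma_z-\hat\gamma_z)|_\gamma\le C(z/\rho)^s .
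\end{equation}
There is also an embedding $\Phi:D_{\lambda_1}\to X\setminus\Sigma$ with
\begin{equation}\label{eq:collar2}
|\Phi^*g-h|_{C^2}+\dist(\Phi,\Psi)\le C(z/\rho)^s .
\end{equation}
Near infinity, $\Phi^{-1}\circ\Psi$ differs from the identity by $O((z/\rho)^s)$ in $C^3$, with a constant that may depend on the filling.
\end{lemma}

We will use the lemma only outside the part $\tau<\tau_1/2$ of the rim, so that $\rho$ is bounded below. Two simple facts will be used repeatedly. A quantity of order $z^s$ is integrable over a surface of constant $\tau$, because $s>n-1$. A quantity of order $z^{2s}$ is integrable over the bulk, because $2s\ge n+1$.

The volume element obeys a better estimate than \eqref{eq:collar1}. Let $A$ and $\hat A$ be the shape operators of the surfaces of constant $z$ in $\Psi^*g$ and $h$, with traces $K$ and $\hat K$. The Riccati equation reads $-z\partial_zK=n-\tr A^2$. By \eqref{eq:model}, the same equation holds for $h$ up to $O(z^{n+1})$. Using $\hat A=1+O(z^2)$ and $A-\hat A=O(z^s)$, we find
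\begin{equation}
z\partial_z(K-\hat K)=2(K-\hat K)+O(z^{n+1}).
\end{equation}
Since $K-\hat K=o(z^2)$ by \eqref{eq:FG}, integrating from $z=0$ gives $K-\hat K=O(z^{n+1})$. A second integration gives
\begin{equation}\label{eq:vol}
\sqrt{\det\gamma_z}=\left(1+O(z^{n+1})\right)\sqrt{\det\hat\gamma_z},
\end{equation}
with a uniform constant. Volumes computed with $\Psi^*g$ and with $h$ thus differ by a uniformly bounded amount in this region. When ${\cal B}$ is empty, this already proves the theorem.

\subsection{A mean-convex wall}\label{sec:wall}

We next separate the controlled region from the rest of $X$. Draw a curve in the $(\tau,z)$ plane that starts at $(\tau_1,0)$ and tilts toward larger $\tau$. Let its tangent make an angle $\alpha$ with the $z$ axis, where
\begin{equation}
\sin\alpha=(z/z_0)^s .
\end{equation}
The curve becomes horizontal at $z=z_0$, after advancing by $O(z_0)$ in $\tau$. Take its product with ${\cal B}$, and continue the result over the rest of $M$ as the surface $z=z_0$. We call this hypersurface a \emph{wall}, and we write $U$ for the region between it and infinity.

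Orient the normal into $U$. In the Poincar\'e metric the horizontal part has $K=n$, while the curved part has
\begin{equation}
K=n\sin\alpha-z\partial_z\sin\alpha=\tfrac12(z/z_0)^s .
\end{equation}
We smooth the jump in curvature at the junction, keeping $K>0$ and using the same profile for every $z_0$. On the rim, $h$ is independent of $\tau$ and has no cross terms with $d\tau$. Passing to $h$ therefore multiplies the above values by $1+O(z_0^2)$. Passing to $\Phi^*g$ adds $O(z^s)$. We may thus fix a uniform $z_0$ for which the wall has $K>0$ in $\Phi^*g$.

Let $\Omega=X\setminus\Phi(U)$. Its boundary consists of $\Sigma$ and the image of the wall, both of which are mean-convex.

Write $v_\delta$ for the $h$-volume of $\{\delta<z<z_0\}\times M$, and $v'_\delta$ for the $h$-volume of the part with $0<\tau<\tau_1$. Near infinity, the image of the wall lies within distance $Cz^s$ of $\Psi(\{\tau=\tau_1\})$. Equation \eqref{eq:vol} then gives
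\begin{equation}\label{eq:outside}
\Vol\left(X_\delta\cap\Phi(U)\right)\ge v_\delta-v'_\delta-C .
\end{equation}

\subsection{The corner and the conserved energy}

Let $e$ be the unit gradient of $\tau$ within the surface $z=\delta$, and define
\begin{equation}
Q_\delta(\tau_-,\tau_+)=\int_{z=\delta,\ \tau_-<\tau<\tau_+}\II(e,e).
\end{equation}
We apply Lemma \ref{lem:slab} to $\Omega\cap X_\delta$. The face $S_0$ is given by $\Sigma$, the face $S_1$ by the wall, and $T$ by the cutoff surface.

On $T$ the shape operator is $1+O(\delta^2)$, so the hypotheses on $T$ hold for small $\delta$. The edges lie within $O(\delta^s)$ of $\tau=0$ and $\tau=\tau_1$ in $C^2$. We take $F=\tau/\tau_1$, corrected within unit distance of the edges so that it is constant on them. The correction changes $e$ by $O(\delta^s)$ in $C^1$, on a set of area $O(\delta^{1-n})$.

Since $h$ is static on the rim, $\dv e=O(\delta^s)$, and so $\int_T(\dv e)^2=O(\delta^{2s-n})$. The edge term is $O(\delta^{s+1-n})$. Both vanish in the limit, leaving
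\begin{equation}\label{eq:corner}
n\Vol(\Omega\cap X_\delta)\ge Q_\delta(0,\tau_1)-o(1).
\end{equation}

We now move the interval away from the corner. By \eqref{eq:FG}, the integrand of $Q_\delta$ per unit $\gamma$-volume is a $\tau$-independent expression plus $-\frac n2\gamma_n(\partial_\tau,\partial_\tau)+o(1)$. The $\tau$ component of $\dv\gamma_n$ is a local expression in $\gamma$. On the rim it is independent of $\tau$ and odd under reflection of $\tau$, so it vanishes. The energy $\int_{\cal B}\gamma_n(\partial_\tau,\partial_\tau)$ is therefore independent of $\tau$, and
\begin{equation}\label{eq:conserve}
Q_\delta(0,\tau_1)=Q_\delta(\tau_1,2\tau_1)+o(1).
\end{equation}

It remains to evaluate the right-hand side. Let ${\cal R}$ be the part of $\Phi(\{\tau_1\le\tau\le2\tau_1,\ z\le z_0\})$ in $X_\delta$. We apply \eqref{eq:div} on ${\cal R}$, now taking $V$ to be the unit normal to the level sets of $\tau\circ\Phi^{-1}$.

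These level sets are totally geodesic for $h$, so by \eqref{eq:collar2} they have $\II=O(z^s)$ for $g$. It follows that $\dv Z=n+K^2-|\II|^2=n+O(z^{2s})$, and the error has a uniformly bounded integral. The flux of $Z$ through the two lateral faces is $\int K$, which is uniformly bounded. So is the flux through the face at $z_0$.

On the cutoff surface, the last statement of Lemma \ref{lem:collar} shows that $a$ and $V^T-e$ are $O(\delta^s)$ in $C^1$. Since $|V^T|^2=1-a^2$ and the shape operator is $1+O(\delta^2)$, equation \eqref{eq:flux} becomes
\begin{equation}
Z\cdot\eta=\II(e,e)-\dv(aV^T)+O(\delta^{2s}+\delta^{s+2}).
\end{equation}
The last two terms integrate to $o(1)$. The flux through the cutoff is thus $Q_\delta(\tau_1,2\tau_1)+o(1)$.

Finally, \eqref{eq:vol} and the $\tau$-independence of $h$ give $\Vol{\cal R}\ge v'_\delta-C$. We conclude that
\begin{equation}\label{eq:middle}
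Q_\delta(\tau_1,2\tau_1)\ge nv'_\delta-C-o(1),
\end{equation}
with $C$ uniform. Combining \eqref{eq:outside}, \eqref{eq:corner}, \eqref{eq:conserve}, and \eqref{eq:middle} yields
\begin{equation}
\Vol X_\delta\ge v_\delta-C-o(1).
\end{equation}
The quantity $v_\delta$ depends only on $(M,\gamma)$, and it has the same divergent terms as $\Vol X_\delta$. Taking finite parts proves Theorem \ref{thm:pos}.

\section{The trace inequality}\label{sec:trace}

Define
\begin{equation}
I_*(M)=\inf\{I(X): X\text{ is a minimal filling of }M\},
\end{equation}
with $I_*(M)=+\infty$ if there is no such filling. Theorem \ref{thm:pos} says that $I_*(M)>-\infty$. We now study how $I_*$ behaves when $M$ is cut in two.

\begin{theorem}\label{thm:add}
Let $2\le n\le6$, and let $M$ be obtained by gluing $M_1$ and $M_2$ along some components of their rims. Then
\begin{equation}
I_*(M)\ge I_*(M_1)+I_*(M_2).
\end{equation}
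\end{theorem}

It suffices to show that any minimal filling $X$ of $M$ contains disjoint minimal fillings $X_1,X_2$ of $M_1,M_2$. We then have ${\cal V}(X)\ge{\cal V}(X_1)+{\cal V}(X_2)$, while the local term $I_0$ is additive. The construction uses least-area surfaces as in \cite{AST,CMW}, together with the submodularity argument familiar from \cite{HT}.

For small $\delta$, let $X_i^\delta\subset X$ minimize the perimeter $P$ among sets that agree for $z<\delta$ with the part of $X$ over $M_i$. We count only the perimeter in $X_\delta$, including any part along $\Sigma$. The inequality
\begin{equation}
P(X_1^\delta\setminus X_2^\delta)+P(X_2^\delta\setminus X_1^\delta)\le P(X_1^\delta)+P(X_2^\delta)
\end{equation}
shows that the two differences are also minimizers. We may therefore take $X_1^\delta$ and $X_2^\delta$ to be disjoint.

To control their boundaries, we build a wall over each $M_i$ as in section \ref{sec:wall}. We now use the Fefferman--Graham coordinates of $X$ and start the wall at $\partial M_i$ itself. For sufficiently small $z_0$, depending on $X$, it lies inside $X$ and has $K>0$. Let $U_i$ be the region between this wall and infinity.

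The walls with smaller values of $z_0$ foliate $U_i$. Their unit normal $N$, directed toward infinity, satisfies $\dv N>0$. Integrating $\dv N$ over $U_i\setminus X_i^\delta$ shows that adding this set to $X_i^\delta$ would strictly lower the perimeter, unless the set has zero volume. Hence $U_i\subset X_i^\delta$. By disjointness, $X_i^\delta$ also avoids the other region $U_j$.

Along a subsequence $\delta\to0$, the sets converge to disjoint sets $X_i\supset U_i$ that locally minimize perimeter in $X$. Since $n\le6$, their boundaries are smooth minimal hypersurfaces away from $\Sigma$ \cite{Maggi}. By the strong maximum principle \cite{SW}, a component that touches $\Sigma$ is a component of $\Sigma$.

Near infinity, $\partial X_i$ is trapped between a wall and either the other wall or $\Sigma$. It thus lies within distance $O(z^s)$ of a surface of constant $\tau$, and on unit balls $X_i$ is close to a half-space. De Giorgi's regularity theorem \cite{Maggi} makes $\partial X_i$ a single graph there. Schauder estimates then give the required falloff for the derivatives of this graph. Each $X_i$ is therefore a minimal filling of $M_i$, which proves Theorem \ref{thm:add}.

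To connect this with \eqref{eq:trace}, let $M_d$ be the source manifold of an operator $d$. The boundary condition for $\Tr(d^\dagger d)$ is the double of $M_d$. Doubling a minimal filling $X$ across $\Sigma$ gives a spacetime with this boundary condition, whose metric is continuous and is Einstein away from $\Sigma$. Because $K=0$, its scalar curvature has no delta function at $\Sigma$, and its action is $2I(X)$.

These are the reflection-symmetric cut-and-paste spacetimes of \cite{CMW} that have no conical singularity. The supremum of their weights is
\begin{equation}
\zeta_0(d^\dagger d):=e^{-2I_*(M_d)},
\end{equation}
which is the peak value of the squared semiclassical wavefunction on minimal slices.

Theorem \ref{thm:pos} shows that $\zeta_0$ is finite. For $n\le6$, applying Theorem \ref{thm:add} to the double of $M_d$ shows that no smooth saddle has a larger weight, whether or not it is symmetric. Finally, for $d=cb^\dagger$ the manifold $M_d$ is glued from $M_c$ and a copy of $M_b$. Theorem \ref{thm:add} then gives
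\begin{equation}\label{eq:final}
\zeta_0(bc^\dagger cb^\dagger)\le\zeta_0(b^\dagger b)\,\zeta_0(c^\dagger c)<\infty ,
\end{equation}
which is the desired inequality. The argument allows disconnected source manifolds, and it does not require a dominant saddle to be unique or even to exist.

\section{Discussion}\label{sec:disc}

We have shown that the vacuum Einstein action is bounded below on the solutions that compute wavefunctions on minimal slices. The bound holds for any boundary metric with a rim, in any bulk dimension $D=n+1\ge3$. This proves the wavefunction conjecture of \cite{CMW} for minimal $\Sigma$, and section \ref{sec:setup} shows that the version with unrestricted $\Sigma$ is false. For $D\le7$ we also obtained the leading-order trace inequality \eqref{eq:final}.

Several questions remain. We have not shown that $I_*$ is attained by a filling whose double is a smooth saddle, which is a further assumption made in \cite{CMW}. When it is so attained, $\zeta_0$ equals the usual saddle-point weight. Our constant $C$ is also not explicit, since appendix \ref{app} uses compactness arguments. We have not considered matter fields or complex sources.

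The fixed-area conjecture of \cite{CMW} allows conical singularities as well, and we obtain only part of it. The rounding in section \ref{sec:slab} is local and decreases the volume, so Theorem \ref{thm:pos} extends to boundaries $\Sigma$ with compact convex edges. This covers the spacetimes in which $\Sigma$ divides the conical singularity into wedges of angle less than $\pi$, because a cone of area $A$ contributes at least $-A/4G$ to the action. Wedges with reflex angles are not mean-convex, and they would require a new argument.

\appendix
\section{Uniform control near the asymptotic boundary}\label{app}

This appendix proves Lemma \ref{lem:collar}. Section \ref{app:hyp} shows that points close to infinity are far from $\Sigma$ and have nearly hyperbolic neighborhoods. Section \ref{app:decay} converts this into a decay estimate, and section \ref{app:close} completes the proof by a continuity argument. The case $n=2$ is treated in section \ref{app:two}.

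The estimate on $\Sigma$ is a local version of the comparison arguments of \cite{WY,CaiG}. The volume estimate localizes the method of Dutta and Javaheri \cite{DJ} and of Li, Qing, and Shi \cite{LQS}. That method also underlies recent Liouville theorems for Einstein metrics with flat conformal infinity \cite{ChangGe,MWYZ}. We give the argument in full because we need it in every dimension and in the presence of $\Sigma$. Below, $c$ and $C$ denote small and large uniform constants.

\subsection{Points near infinity}\label{app:hyp}

Let $P$ be either a point $p\in X$ or the boundary $\Sigma$. For $y$ in the interior of $M$, define
\begin{equation}
\fb_P(y)=\lim_{z\to0}\left[\dist(P,\Psi(z,y))+\log z\right],
\end{equation}
with $\fb_\Sigma=+\infty$ if $\Sigma$ is empty.

A minimizing path from $P$ arrives at $\Psi(z,y)$ at an angle $O(z)$ to the normal direction. Otherwise, since $-\log z$ is convex near infinity, the path traced backward would return to infinity near $y$ without meeting $P$. It follows that the limit is locally uniform and that $\fb_P$ is locally Lipschitz (compare \cite{LQS,MWYZ}). The triangle inequality gives
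\begin{equation}\label{eq:triangle}
\fb_{\Psi(z,y)}(y)\le\log z,\qquad \fb_P\le\fb_p+\dist(P,p).
\end{equation}

\begin{lemma}\label{lem:hyp}
(i) Every mean-convex filling satisfies $\fb_\Sigma\ge\log\rho-C$.

(ii) Let $n\ge3$, and let $X_j$ be mean-convex fillings with points $p_j\in X_j$ and $y_j\in M$ such that $\fb_{p_j}(y_j)-\log\rho(y_j)\to-\infty$. Then $(X_j,p_j)$ converges smoothly to hyperbolic space.
\end{lemma}

We begin the proof with a differential inequality. Write $J=R/2(n-1)$, where $R$ is the scalar curvature of a boundary metric. Suppose that $\varphi$ is smooth and that $\fb_P-\varphi$ has a local minimum equal to zero at $y$. We claim that
\begin{equation}\label{eq:visc}
J[e^{-2\varphi}\gamma](y)\le
\begin{cases}
-2n & \text{if } P=\Sigma,\\
\phantom{-}2n & \text{if } P=p \text{ and } \fb_p(y)<\fb_\Sigma(y).
\end{cases}
\end{equation}

We may make the minimum strict by subtracting a quartic term from $\varphi$. Let $z'$ be the Fefferman--Graham coordinate for $e^{-2\varphi}\gamma$, and minimize the distance from $P$ over the part of $\{z'=\delta\}$ near $y$. As $\delta\to0$, the minimum point tends to $y$ and the distance $\ell$ satisfies $e^{-\ell}=\delta(1+o(1))$. The minimizing path is a geodesic that meets $\Sigma$ at most at its initial point.

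Now apply the second variation formula to a parallel frame along this geodesic. Multiply the frame by $\cosh r$ if $P=\Sigma$ and by $\sinh r$ if $P=p$, where $r$ is arc length from $P$. Using $K\ge0$ on $\Sigma$, we find that the mean curvature of $\{z'=\delta\}$ is at most $n\tanh\ell$ or $n\coth\ell$, respectively. This mean curvature equals $n+\delta^2J[e^{-2\varphi}\gamma]+o(\delta^2)$. Letting $\delta\to0$ gives \eqref{eq:visc}.

For the rest of the proof we fix $y_0$ and rescale $\gamma$ so that $\rho(y_0)=1$. The ball of radius $c$ about $y_0$ then lies in the interior of $M$ and has uniformly bounded geometry.

On this ball let $\varphi_0=\log(c^2-\dist(y_0,\cdot)^2)$, so that $J[e^{-2\varphi_0}\gamma]\ge-C$. The function $\fb_\Sigma-\varphi_0$ attains its minimum $m$ in the interior. Applying \eqref{eq:visc} to $\varphi_0+m$ gives $Ce^{2m}\ge2n$, which proves (i).

For (ii), choose a uniform $C_0$ so large that $\fb_\Sigma>-C_0$ and $e^{-2C_0}J\le2n$ near $y_0$. Put $\fb=\min(\fb_p,-C_0)$ and $\phi=(2e^{-\fb})^{(n-2)/2}$. Equation \eqref{eq:visc} says that
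\begin{equation}\label{eq:yamabe}
-\Delta\phi+\frac{n-2}2J\phi\le\frac{n(n-2)}4\,\phi^{\frac{n+2}{n-2}}
\end{equation}
in the viscosity sense. It then also holds in the weak sense \cite{Ishii}.

Fix $\eta>0$, and let $2^*=2n/(n-2)$. On a small ball $B_r$ about $y_0$, compactly supported functions obey the Sobolev inequality
\begin{equation}
(1-O(r))\,\frac{n(n-2)}4\,\omega_n^{2/n}\,\|f\|_{2^*}^2\le\int|\nabla f|^2 .
\end{equation}
Suppose that $\int_{B_r}\phi^{2^*}\le(1-\eta)\omega_n$. Testing \eqref{eq:yamabe} against $\chi^2\phi^{2q-1}$, with $\chi$ a cutoff function, $1<q\le2^*/2$, and $\epsilon>0$, gives
\begin{equation}
\int|\nabla(\chi\phi^q)|^2\le\frac{(1+\epsilon)q^2}{2q-1}\,\frac{n(n-2)}4\left((1-\eta)\omega_n\right)^{2/n}\|\chi\phi^q\|_{2^*}^2+C(\epsilon,r,q).
\end{equation}
When $r$, $\epsilon$, and $q-1$ are small in terms of $\eta$, the first term on the right can be absorbed. The potential $\phi^{4/(n-2)}$ is then bounded in $L^{qn/2}$ on a smaller ball. Since $qn/2>n/2$, the local boundedness theorem for subsolutions (\cite{GT}, Theorem 8.17) bounds $\phi(y_0)$ in terms of $\eta$.

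Thus, if $\fb_p(y_0)$ is sufficiently negative, we must have $\int_{B_r}\phi^{2^*}>(1-\eta)\omega_n$. The set where $\fb=-C_0$ contributes only $O(r^n)$, so for small $r$
\begin{equation}\label{eq:mass}
\int_{B_r\cap\{\fb_p<-C_0\}}\left(2e^{-\fb_p}\right)^n\ge(1-2\eta)\omega_n .
\end{equation}

Let ${\cal S}$ be the set of points joined to $p$ by a minimizing geodesic that avoids $\Sigma$. This set is star-shaped about $p$. By the Bishop--Gromov theorem, the ratio of $\Vol({\cal S}\cap B(p,t))$ to the volume of a hyperbolic ball of radius $t$ is non-increasing.

For $y$ in the domain of \eqref{eq:mass} and $z$ small, the point $\Psi(z,y)$ is closer to $p$ than to $\Sigma$, and so lies in ${\cal S}$. It lies in $B(p,t)$ when $z>e^{\fb_p(y)-t}(1+o(1))$. Integrating the volume element of \eqref{eq:FG} over these points and using \eqref{eq:mass}, we see that the ratio is at least $1-2\eta$ as $t\to\infty$. It is therefore at least $1-2\eta$ for all $t$.

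By \eqref{eq:triangle}, the same argument applies at all points within a fixed distance of $p_j$, and (i) gives $\dist(p_j,\Sigma)\to\infty$. Anderson's theorem (\cite{Anderson}, Theorem 3.2 and its local form) bounds the harmonic radius from below when the Ricci curvature is bounded and all small balls have nearly maximal volume. The Einstein equation then gives smooth subsequential convergence. Any limit is complete and has the volume growth of hyperbolic space, so it is hyperbolic space by rigidity in the Bishop--Gromov theorem. This proves Lemma \ref{lem:hyp}.

Note that part (i) and \eqref{eq:triangle} keep the normal geodesics away from $\Sigma$ while $z\le c\rho$. The map $\Psi$ is thus defined on a uniform region $D_c$.

\subsection{Decay estimates}\label{app:decay}

Let $n\ge3$, and consider the hypothesis
\begin{equation}\label{eq:G}
|\gamma_z-\gamma|_\gamma\le\varepsilon\quad\text{on }D_\lambda .
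\end{equation}
We put $w=z/\lambda\rho$. We will show that \eqref{eq:G} implies decay like $w^s$, provided $\varepsilon$ and $\lambda$ are below uniform thresholds. For small $\lambda$, the metric $h$ is within $O(\lambda)$ of the hyperbolic metric on balls of any fixed radius in $D_\lambda$. We write $\varepsilon'$ for quantities that tend to zero with $\varepsilon$ and $\lambda$.

\emph{Smoothing.} By Lemma \ref{lem:hyp}(ii), balls of radius $10$ about points of $\Psi(D_\lambda)$ are nearly hyperbolic. By \eqref{eq:G}, on balls of radius $2$ the map $\Psi$ is then $C^0$-close to an isometry between hyperbolic balls.

Replace $\Psi$ at each point by the center of mass of its nearby values, weighted with a fixed radial bump function \cite{Karcher}. This operation fixes isometries of hyperbolic space, and it turns $C^0$-closeness into closeness of any fixed number of derivatives. For $z$ below some value depending on $X$, the map $\Psi$ is already close in this stronger sense, and there we interpolate back to $\Psi$ along geodesics. We obtain a map $\Phi_0$ on $D_{c\lambda}$ that equals $\Psi$ for small $z$ and has $|\Phi_0^*g-h|_{C^5}\le\varepsilon'$.

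\emph{Gauge fixing.} Following \cite{GL,Lee}, we seek a harmonic map $\psi=\exp\xi$ from $\Phi_0^*g$ to $h$, with $\xi=0$ on the inner boundary of $D_{c\lambda}$. The linearized operator is a small perturbation of $\nabla^*\nabla+n$. For $a=0$ and $a=s$ we have
\begin{equation}
(-\Delta+n)w^a=\left(a(n-a)+n+O(\lambda)\right)w^a\ge w^a .
\end{equation}
The maximum principle and Schauder estimates thus make this operator uniformly invertible on H\"older spaces with either weight $w^a$.

The contraction mapping principle gives a solution with $|\xi|_{C^{4,\alpha}}\le\varepsilon'$. The source is $O(w^s)$ with a constant depending on $X$, so the same iteration shows that $\xi=O(w^s)$ in this non-uniform sense.

Set $\Phi=\Phi_0\circ\psi^{-1}$ on a slightly smaller region, and let $k=\Phi^*g-h$. Then $|k|_{C^{2,\alpha}}\le\varepsilon'$, and
\begin{equation}
{\cal N}:=\sup w^{-s}|k|_{C^{2,\alpha}}
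\end{equation}
is finite. In this gauge the Einstein equation and \eqref{eq:model} give
\begin{equation}\label{eq:lin}
|(\Delta_L+2n)k|_{C^{0,\alpha}}\le C\varepsilon'|k|_{C^{2,\alpha}}+Cw^s,
\end{equation}
where $\Delta_L$ is the Lichnerowicz Laplacian of $h$.

\emph{A uniform bound on ${\cal N}$.} On hyperbolic space, $\Delta_L+2n$ is invertible and has indicial radius $n/2$. Its Green's function at distance $r\ge1$ is therefore $O(e^{-(n-\eta)r})$ for every $\eta>0$ (\cite{Lee}, Proposition D and chapter 5). We take $\eta=1/4$. Since $s>n/2$, the integral of $(z/z(p))^s$ over the hyperbolic sphere of radius $r$ about $p$ is $O(e^{sr})$. The product of these two factors is $O(e^{-r/4})$.

Cut off $k$ between radii $R$ and $R+1$ about $p$, and represent $k(p)$ with the hyperbolic Green's function. Using \eqref{eq:lin}, we find
\begin{equation}
w^{-s}|k|(p)\le\left(Ce^{-R/4}+C\varepsilon'+C_R\lambda\right){\cal N}+C .
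\end{equation}
This holds when $p$ is farther than $R+2$ from the inner boundary. At the remaining points $w$ is bounded below, and $w^{-s}|k|_{C^{2,\alpha}}\le C_R$.

Schauder estimates now bound ${\cal N}$ by a constant multiple of the right-hand side above, plus $C_R$. Choose $R$ large and then $\varepsilon,\lambda$ small. We obtain ${\cal N}\le{\cal N}/2+C$, so that
\begin{equation}\label{eq:kdecay}
|\Phi^*g-h|_{C^{2,\alpha}}\le Cw^s .
\end{equation}
We fix $\varepsilon$ from now on.

\emph{Return to normal coordinates.} Let $t=\log z$. The curves $\Gamma(t)=\Phi^{-1}\Psi(e^t,y)$ are geodesics of $\Phi^*g$, and the fields $\partial_y\Gamma$ are Jacobi fields. Let $\zeta(t)$ be the deviation of $\Gamma$, $z\partial_y\Gamma$, and their first $t$ derivatives from the corresponding data for the $h$-geodesic $(e^t,y)$. We measure all components in units of $h$. By \eqref{eq:kdecay}, the geodesic and Jacobi equations take the form
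\begin{equation}
\partial_t\zeta=\Lambda\zeta+O\left(\lambda|\zeta|+|\zeta|^2+w^s\right).
\end{equation}

Here $\Lambda$ is the constant, block triangular matrix obtained in hyperbolic space. Jacobi fields in that space behave like $e^{\pm t}$, $1$, or $t$, and the factor $z$ shifts the exponents of the second block by one. The eigenvalues of $\Lambda$ thus lie in $\{-1,0,1,2\}$, and all are less than $s$.

Since $\Gamma=\psi$ near infinity, we know that $\zeta=O(w^s)$ non-uniformly. Duhamel's formula may therefore be started at $t=-\infty$. For ${\cal N}_1(t)=\sup_{t'\le t}w^{-s}|\zeta|$ it gives
\begin{equation}
{\cal N}_1\le C+C\lambda\,{\cal N}_1+Cw^s{\cal N}_1^2 .
\end{equation}
The last term vanishes as $t\to-\infty$. By continuity, ${\cal N}_1$ is uniformly bounded for $w\le w_0$, with $w_0$ uniform. Together with \eqref{eq:kdecay}, this shows that for $w\le w_0$
\begin{equation}\label{eq:FGdecay}
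|\Phi^{-1}\Psi-\mathrm{id}|_{C^1}+|\gamma_z-\hat\gamma_z|_\gamma+|z\partial_z(\gamma_z-\hat\gamma_z)|_\gamma\le Cw^s .
\end{equation}

\subsection{Completing the proof}\label{app:close}

We now show that \eqref{eq:G} on $D_\lambda$ implies \eqref{eq:G} on $D_{2\lambda}$, for all $\lambda$ below a uniform $\lambda_0$. Choose $\theta\le w_0$. For $w\le\theta$, equation \eqref{eq:FGdecay} gives $|\gamma_z-\gamma|+|A-1|\le C\theta^s+O(\lambda)$.

For $\theta\le w\le2$, Lemma \ref{lem:hyp}(ii) shows that the sectional curvatures along each normal geodesic tend uniformly to $-1$ as $\lambda\to0$. In hyperbolic space, moving inward by a distance $r$ multiplies the normalized Jacobi fields $z\partial_y$ by $1-(A-1)e^r\sinh r$. Since $e^r\le2/\theta$, we find on $D_{2\lambda}$ that
\begin{equation}
|\gamma_z-\gamma|_\gamma\le C\theta^{s-2}+o(1)\qquad(\lambda\to0).
\end{equation}
Because $s>2$, this is less than $\varepsilon$ if we choose $\theta$ and then $\lambda_0$ small.

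Each filling satisfies \eqref{eq:G} for some positive $\lambda$. Repeated doubling shows that every filling satisfies it for $\lambda_0$. Equations \eqref{eq:kdecay} and \eqref{eq:FGdecay} then give the estimates of Lemma \ref{lem:collar}.

It remains to check injectivity. Work in a uniform region $D_{\lambda'}$ where $\frac12\le A\le2$, and suppose that $\Psi(q_1)=\Psi(q_2)$ with $q_1,q_2\in D_{\lambda'/2}$. Choose a unit vector at the common image that is orthogonal to both images of $\partial_z$. Lift the geodesic it generates through $q_1$ and through $q_2$.

Along either lift, the derivative $\nu$ of $-\log z$ starts at zero and obeys $\nu'\ge(1-\nu^2)/2$. Thus $z$ decreases monotonically and exponentially, while $y$ changes by at most $Cz(q_i)$. Both lifts stay in $D_{\lambda'}$ and tend to $z=0$, where $\Psi$ is injective. They eventually coincide, and hence coincide throughout, so $q_1=q_2$.

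Finally, $\Phi^{-1}\Psi$ is $C^1$-close to the identity, so $\Phi$ is also an embedding on a smaller uniform region. This proves Lemma \ref{lem:collar} for $n\ge3$.

\subsection{Three bulk dimensions}\label{app:two}

For $n=2$ the metric is locally hyperbolic, and
\begin{equation}
\gamma_z=\gamma+z^2\gamma_2+\tfrac14z^4\gamma_2\gamma^{-1}\gamma_2
\end{equation}
holds exactly. Hypothesis \eqref{eq:G} then gives $(\lambda\rho)^2|\gamma_2|\le C\varepsilon$. The trace and divergence of $\gamma_2$ are fixed by $\gamma$, so elliptic estimates bound its rescaled derivatives as well. Thus \eqref{eq:kdecay} and \eqref{eq:FGdecay} hold with $\Phi=\Psi$, and the argument just given makes $\Psi$ injective on $D_{\lambda/2}$. To carry out the doubling step, we need only show that \eqref{eq:G} forces $(\lambda\rho)^2|\gamma_2|\to0$ uniformly as $\lambda\to0$.

Suppose not, and rescale by $\lambda_j\rho(y_j)$ about points $y_j$ where this fails. A subsequence converges to a hyperbolic metric on $(0,1)\times\mathbb{C}$, with flat $\gamma$ and with $\gamma_2$ traceless and nonzero. Up to a constant, $\gamma_2$ is the real part of the Schwarzian derivative of the boundary developing map $f:\mathbb{C}\to\mathbb{CP}^1$ \cite{KS}.

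By Lemma \ref{lem:hyp}(i), the distance to $\Sigma$ diverges. On any compact set, $\Psi$ therefore factors for large $j$ as the bulk developing map followed by an exponential map of $X_j$. The bulk developing maps are thus injective on compact subsets of $z<1/2$, and so is their limit.

It follows that $f$ is injective. Otherwise, disjoint half-balls about two boundary points would develop onto neighborhoods of the same ideal point, and their images would overlap. An injective meromorphic function on $\mathbb{C}$ is a M\"obius transformation, and its Schwarzian derivative vanishes. This contradiction completes the proof of Lemma \ref{lem:collar}.

\end{document}
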